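\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The current of atoms in strong magnetic fields]{A short proof of the
asymptotics of the current for atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais proved that magnetic Thomas-Fermi theory gives the leading order of
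the ground state current of a large atom whenever $B\ll Z^3$. We give a short
proof of this theorem. The quantitative estimates on confinement to the lowest
Landau band, on which the original proof rests, are replaced by one commutator
identity with a bounded operator. The proof also removes the parity assumption
on the state, and it applies to all eigenfunctions whose energy is minimal to
leading order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}~\\
The magnetic field of a neutron star is strong enough to change the size and
the binding energy of a heavy atom at leading order. Lieb, Solovej and Yngvason
\cite{LSY} showed that the energy and the density of such an atom are described
by magnetic Thomas-Fermi (MTF) theory as long as the field strength $B$ and the
nuclear charge $Z$ satisfy $B\ll Z^3$. This paper is about the corresponding
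statement for the current, which is due to Fournais \cite{F06}.

Let $B>0$, ${\bf e}_z=(0,0,1)$, ${\bf A}(x)=\frac B2{\bf e}_z\times x$ and
${\bf p}_{\bf A}=-i\nabla+{\bf A}$. With the Pauli matrices
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$, put
$H_{\bf A}={\bf p}_{\bf A}^2+B\sigma_3$. The Hamiltonian of the atom is
\[
H(N,Z,B)=\sum_{j=1}^N\Big(H_{\bf A}^{(j)}-\frac{Z}{|x^{(j)}|}\Big)
+\sum_{j<k}\frac1{|x^{(j)}-x^{(k)}|}
\quad\text{on }\wedge_{j=1}^NL^2(\R^3;\C^2),
\]
where superscripts label the electrons. We write
$E^{\rm Q}(N,Z,B)=\inf\Spec H(N,Z,B)$. For $N/Z$ fixed and $B\le2Z^3$, the
energy and the radius of the atom have the orders of magnitude
\[
{\mathcal E}(Z,B):=Z^{7/3}\max(1,\beta)^{2/5},\qquad
\ell:=Z^{-1/3}(1+\beta)^{-2/5},\qquad\text{where }\beta:=B/Z^{4/3}.
\]
The current of a state $\psi$, tested against a vector field ${\bf a}$, is
$\langle\psi,J({\bf a})\psi\rangle$, with
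\[
J({\bf a})=B\sum_{j=1}^N\big({\bf a}\cdot{\bf p}_{\bf A}
+{\bf p}_{\bf A}\cdot{\bf a}+(\curl{\bf a})\cdot\sigma\big)^{(j)}.
\]
This operator is the derivative of the Hamiltonian along ${\bf A}+tB{\bf a}$.
Nevertheless, the asymptotics of the energy do not determine the current: there
are states with the right energy to leading order and the wrong current
\cite{F00}. A proof has to use that $\psi$ is an eigenfunction.

\subsection{Result on the current}~\\
Write $[s]_\pm=\max(\pm s,0)$. The pressure of the free electron gas in a field
of strength $b$, and its Legendre transform, are
\[
P_b(s)=\frac b{3\pi^2}\sum_{j\in{\mathbb Z}}\big[s-2|j|b\big]_+^{3/2},\qquad
\tau_b(r)=\sup_{s\ge0}\big(rs-P_b(s)\big).
\]
Let $D(f,g)=\frac12\iint f(x)|x-y|^{-1}g(y)\,dxdy$. For a magnetic field
${\bf B}$, not necessarily constant, the MTF-energy is
\[
E^{\rm MTF}(N,Z,{\bf B})=\inf_\varrho\Big\{\int\Big(\tau_{|{\bf B}(x)|}(\varrho(x))
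-\frac{Z\varrho(x)}{|x|}\Big)dx+D(\varrho,\varrho)\Big\}.
\]
The infimum is over all $\varrho\ge0$ with $\int\varrho\le N$ for which
$\int\tau_{|{\bf B}|}(\varrho)$ and $D(\varrho,\varrho)$ are finite.

\begin{thm}\label{thm:main}~\\
Let ${\bf a}_{sc}\in C_0^\infty(\R^3,\R^3)$ and
${\bf a}(x)=\ell\,{\bf a}_{sc}(x/\ell)$. Fix $\lambda>0$ and consider a sequence
$(N,Z,B)=(N_n,Z_n,B_n)$ with
\[
N/Z=\lambda,\qquad Z\to\infty,\qquad B/Z^3\to0.
\]
Let $\psi=\psi_n$ be normalised ground states of $H(N,Z,B)$ or, more generally,
normalised eigenfunctions with eigenvalues
$E^{\rm Q}(N,Z,B)+o({\mathcal E}(Z,B))$. Then the derivative below exists, and
\begin{equation}\label{eq:main}
\frac1{{\mathcal E}(Z,B)}\Big|\langle\psi,J({\bf a})\psi\rangle
-\frac d{dt}E^{\rm MTF}(N,Z,B{\bf e}_z+tB\curl{\bf a})\Big|_{t=0}\Big|\to0 .
\end{equation}
\end{thm}

Fournais obtained \eqref{eq:main} first for $B\le CZ^{4/3}$ \cite{F01}, then for
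$B\ll Z^{98/51}$ \cite{F03}, and finally for $B\ll Z^3$
\cite[Theorem~1.1]{F06}. The last result is stated for ground states that are
even or odd under the reflection $x_3\mapsto-x_3$ of all electrons, along
sequences for which $\beta$ has a limit $\beta_\infty\in[0,+\infty]$. It is
contained in Theorem~\ref{thm:main}. For non-interacting electrons, see
\cite{F99,F01b,F02}.

Apart from textbook facts, we use three results of \cite{LSY}, all of which are
also used in \cite{F06}: the magnetic Lieb-Thirring inequality, the Thomas-Fermi
equation, and the asymptotics of the energy. No earlier result on the current or
on confinement is assumed.

\subsection{Confinement}~\\
We explain where the difficulty lies and how it is avoided. Let
$\hat K=H_{\bf A}-p_3^2$, whose kernel is the lowest Landau band, and let
${\mathcal K}=\langle\psi,\sum_j\hat K^{(j)}\psi\rangle$. Fournais' commutator
identity \cite{F01b,F01} expresses the current through the electric force and
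the kinetic stress. For $\beta\to\infty$ the troublesome part of the stress is
\[
{\mathcal S}=\Big\langle\psi,\sum_j f(x^{(j)}/\ell)
\big(p^{(j)}_{{\bf A},1}-ip^{(j)}_{{\bf A},2}\big)^2\psi\Big\rangle ,
\]
with $f$ smooth. One has to show that ${\mathcal S}=o({\mathcal E})$. The
Cauchy-Schwarz inequality gives $|{\mathcal S}|\le C(NB{\mathcal K})^{1/2}$,
which suffices only if ${\mathcal K}\ll\beta^{-3/5}{\mathcal E}$. In \cite{F06}
this degree of confinement is proved for $B\ll Z^{13/6}$. Stronger fields are
treated there by a second confinement theorem, with a cut-off in $p_3$.

The new step here is to use the eigenvalue equation a second time. The large
part of ${\mathcal S}$ comes from a single transition, from the orbital Landau
level $2$ to the level $0$. This transition is the commutator of $\hat K$ with
an operator of norm of order one, which moves an electron only by a distance of
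order $B^{-1/2}\ll\ell$. Hence it is enough to know that the Coulomb potential
changes little, on average, under such a displacement. The result
(Proposition~\ref{prop:second}) is that, for large $\beta$,
\[
|{\mathcal S}|\le C{\mathcal K}+C(B/Z^3)^{1/55}\,{\mathcal E}(Z,B).
\]
Thus we only need ${\mathcal K}=o({\mathcal E})$, without any rate.

All other terms, and the estimate ${\mathcal K}=o({\mathcal E})$, are read off
from the two non-negative remainders in one lower bound on the energy. This
replaces the three perturbed Hamiltonians of \cite[Sections~7--9]{F06}, together
with the modified Lieb-Oxford inequality and the variable coefficient
semiclassics that they require. We do not reprove the confinement theorems
\cite[Theorems~1.3 and~4.1]{F06}, which are of independent interest.

Several ideas are taken from earlier work. The splitting of the current in
Section~\ref{sec:current} and the formulas of Section~\ref{sec:MTF} are versions
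of those in \cite{F01,F06}. Estimating commutators through the Gaussian kernel
of the Landau projection comes from \cite{F03,F06}. Removing off-diagonal terms
by successive commutators is the principle of normal forms, which were applied
to the non-interacting current in \cite{F99}. The lower bound in
Section~\ref{sec:energy} is the coherent state bound of
\cite{Lieb,Yngvason,LSY}, combined with Onsager's smearing of charges
\cite{Onsager}. Related results on the convergence of approximate ground states
are in \cite{FM}.

\subsection{Organisation of the paper}~\\
Section~\ref{sec:basic} contains the quoted results, the scaling and the
{\it a priori} estimates. In Section~\ref{sec:current} the current is split into
a kinetic and a potential part, and Theorem~\ref{thm:main} is reduced to their
calculation. Section~\ref{sec:MTF} treats the MTF-current and
Section~\ref{sec:energy} the lower bound on the energy. The two parts of the
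current are calculated in Sections~\ref{sec:pot} and~\ref{sec:kin}. The second
commutator appears in subsection~\ref{sec:strong}.

\section{Useful inequalities}\label{sec:basic}

\subsection{Results of Lieb, Solovej and Yngvason}~\\
The following statements are Theorem~2.1, the existence theory of Section~IV,
and Theorem~5.1 of \cite{LSY}.

\begin{thm}\label{thm:LSY}~
\begin{enumerate}[\normalfont(i)]
\item There is a universal constant $C$ such that, for all
$0\le W\in L^{3/2}(\R^3)\cap L^{5/2}(\R^3)$,
\[
\tr[H_{\bf A}-W]_-\le C\int\big(BW^{3/2}+W^{5/2}\big)\,dx .
\]
\item The infimum $E^{\rm MTF}(N,Z,B{\bf e}_z)$ is attained. For some $\mu\ge0$
with $\mu(N-\int\varrho)=0$, the minimiser satisfies
$\varrho=P_B'(Z|x|^{-1}-\varrho*|x|^{-1}-\mu)$.
\item If $N/Z$ is fixed, $Z\to\infty$ and $B/Z^3\to0$, then
\[
E^{\rm Q}(N,Z,B)/E^{\rm MTF}(N,Z,B{\bf e}_z)\to1 .
\]
\end{enumerate}
\end{thm}

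\subsection{Scaling}~\\
From now on we work along the sequence of Theorem~\ref{thm:main}, with $n$
large. Constants $C$ may depend on $\lambda$ and on the test functions, but not
on $n$. Set
\[
h=(Z\ell)^{-1/2},\qquad\omega=B\ell/Z=\beta(1+\beta)^{-2/5}.
\]
Since $h^5=Z^{-5/3}+B/Z^3$ and $h^3Z=(1+\beta)^{3/5}$, we have
\begin{equation}\label{eq:param}
h\to0,\qquad h^{-3}\le Z,\qquad\omega h^{-3}\le Z .
\end{equation}
Moreover ${\mathcal E}(Z,B)\le Z^2/\ell\le2{\mathcal E}(Z,B)$. Define
\begin{gather*}
{\bf q}=-ih\nabla+\frac\omega{2h}(-x_2,x_1,0),\qquad c=q_1-iq_2,\\
K=c^*c+\omega(1+\sigma_3),\qquad T={\bf q}^2+\omega\sigma_3=K+q_3^2 .
\end{gather*}
Then $[c,c^*]=2\omega$ and $[T,c]=-2\omega c$. Let $w(x)=|x|^{-1}$. Dilation by
$\ell$ transforms $H(N,Z,B)$ into $Z\ell^{-1}H$, where
\[
H=\sum_j\big(T^{(j)}-w(x^{(j)})\big)+Z^{-1}\sum_{j<k}w(x^{(j)}-x^{(k)}).
\]
We keep the name $\psi$ for the dilated eigenfunction. We also write ${\bf a}$
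for ${\bf a}_{sc}$ from now on, and ${\bf b}=\curl{\bf a}$.

We regard $\psi$ as an element of the full tensor product, and let one-particle
operators act on the first variable $x=x^{(1)}$. Put
\[
\av X:=\lambda\langle\psi,X\psi\rangle .
\]
For one-particle operators, $\av X=\tr(X\gamma)$, where $Z\gamma$ is the
one-particle density matrix of $\psi$. Thus $\tr\gamma=\lambda$ and, by the
Pauli principle, $0\le\gamma\le Z^{-1}$. The quantum current in \eqref{eq:main}
equals $Z^2\ell^{-1}\av{{\mathfrak j}({\bf a})}$, where
\[
{\mathfrak j}({\bf a})=\frac\omega h({\bf a}\cdot{\bf q}+{\bf q}\cdot{\bf a})
+\omega\,{\bf b}\cdot\sigma .
\]

On the MTF side, let $P=(h^3Z)^{-1}P_\omega$ and
$\tau(r)=\sup_{s\ge0}(rs-P(s))$. Put $m_t(x)=|{\bf e}_z+t{\bf b}(x)|$. Since
$P_{mb}(s)=m^{5/2}P_b(s/m)$, the MTF-energy in \eqref{eq:main} equals
$Z^2\ell^{-1}F(t)$ for small $t$, where
\begin{equation}\label{eq:F}
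F(t)=\inf_{\varrho\ge0,\ \int\varrho\le\lambda}
\Big\{\int\big(m_t^{5/2}\tau(m_t^{-3/2}\varrho)-w\varrho\big)\,dx
+D(\varrho,\varrho)\Big\}.
\end{equation}
So Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:goal}
\av{{\mathfrak j}({\bf a})}=F'(0)+o(1).
\end{equation}
Let $\rho$ be the minimiser for $F(0)$. Theorem~\ref{thm:LSY}(ii) becomes
\begin{equation}\label{eq:TF}
\rho=P'(v),\qquad v:=w-\rho*w-\mu\le w,\qquad\mu\ge0,\qquad
\mu\int\rho=\mu\lambda .
\end{equation}
Note that $P$, $F$, $\rho$, $v$ and $\mu$ all depend on $n$.

\subsection{A priori estimates}~\\
For $0<\delta\le1$, let $W_\delta=w\,1_{\{|x|\le\delta\}}$.

\begin{lemma}\label{lem:P}~\\
For $s\ge0$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:P}
P'(s)\le C(s^{1/2}+s^{3/2}),\qquad
P'(s+\epsilon s)-P'(s-\epsilon s)\le C\sqrt\epsilon\,P'(s).
\end{equation}
Furthermore $\rho\le C(w^{1/2}+w^{3/2})$, and
\begin{equation}\label{eq:rho}
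\rho*W_\delta\le C\delta^{1/2},\qquad\rho*w\le C,\qquad
\int P(v)\le\int w\rho\le C .
\end{equation}
\end{lemma}

\begin{proof}
We have
$P'(s)=\frac{\omega}{2\pi^2h^3Z}\sum_{j\in{\mathbb Z}}[s-2|j|\omega]_+^{1/2}$.
At most $1+s/\omega$ terms are non-zero, and at least $\max(1,s/(4\omega))$ terms
are $\ge\sqrt{s/2}$. So $P'(s)$ lies between two positive multiples of
$(h^3Z)^{-1}(\omega+s)\sqrt s$. Between $s-\epsilon s$ and $s+\epsilon s$ at most
$1+2s/\omega$ terms change, each by at most $\sqrt{2\epsilon s}$. With
\eqref{eq:param}, this proves \eqref{eq:P}.

The pointwise bound on $\rho$ follows since $v\le w$. A convolution of symmetric
decreasing functions is largest at the origin, so
$\rho*W_\delta\le C\int_{|x|\le\delta}|x|^{-5/2}dx=C\delta^{1/2}$. Finally, use
$w\le W_1+1$ and $P(v)\le vP'(v)\le w\rho$.
\end{proof}

In particular $-C\le F(0)\le0$. By Theorem~\ref{thm:LSY}(iii) and the assumption
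on $\psi$,
\begin{equation}\label{eq:energy}
Z^{-1}\langle\psi,H\psi\rangle=F(0)+o(1).
\end{equation}
Also, \eqref{eq:TF} gives $\tau(\rho)=\rho v-P(v)$, and therefore
\begin{equation}\label{eq:F0}
F(0)=-\int P(v)-D(\rho,\rho)-\mu\lambda .
\end{equation}

The potential felt by the first electron, and a bound on its singular part, are
\begin{align*}
V(x)&=-w(x)+Z^{-1}\sum_{k\ge2}w(x-x^{(k)}),\\
U_\delta(x)&=W_\delta(x)+Z^{-1}\sum_{k\ge2}W_\delta(x-x^{(k)}).
\end{align*}
Translations and derivatives of these functions refer to $x$ only.

\begin{lemma}\label{lem:apriori}~\\
For all $z\in\R^3$ and $0<\delta\le1$,
\[
\av T\le C,\qquad\av{U_\delta(\cdot+z)}\le C\delta^{1/5},\qquad
\av{\,|V(\cdot+z)-V|\,}\le C|z|^{1/11}.
\]
\end{lemma}

\begin{proof}
By scaling and \eqref{eq:param}, Theorem~\ref{thm:LSY}(i) gives
$\tr[T-W]_-\le CZ\int(W^{3/2}+W^{5/2})$. For $W=\delta^{-1/5}W_\delta(\cdot-y)$
the integral is bounded uniformly in $\delta$ and $y$. Hence, on antisymmetric
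functions of any number $M$ of variables,
\begin{equation}\label{eq:LT}
\sum_{j=1}^MW_\delta(x^{(j)}-y)\le\delta^{1/5}\Big(\sum_{j=1}^MT^{(j)}+CZ\Big).
\end{equation}
For $M=N$ we get $\av{W_\delta(\cdot+z)}\le\delta^{1/5}(\av T+C)$. Dropping the
repulsion in \eqref{eq:energy}, we find
\[
\av T\le C+\av w\le C+\lambda/\delta+\delta^{1/5}(\av T+C).
\]
The choice $\delta=1/32$ gives $\av T\le C$.

For the two-particle terms we freeze one electron, in the manner of
L\'evy-Leblond \cite{LL}. Apply \eqref{eq:LT} with $M=N-1$ and $y=x^{(N)}-z$,
and integrate over the last electron. This gives
\[
Z^{-1}\sum_{j<N}\langle\psi,W_\delta(x^{(j)}+z-x^{(N)})\psi\rangle
\le C\delta^{1/5}.
\]
Since $|\psi|^2$ is symmetric, the second estimate follows.

The function $\min(w,\delta^{-1})$ has Lipschitz constant $\delta^{-2}$, so
\[
|V(\cdot+z)-V|\le U_\delta(\cdot+z)+U_\delta+(1+\lambda)|z|\delta^{-2}.
\]
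For $0<|z|\le1$ take $\delta=|z|^{5/11}$. For $|z|>1$ use
$|V|\le U_1+1+\lambda$.
\end{proof}

\section{The current}\label{sec:current}

\subsection{Discussion}~\\
Let $C_b^\infty$ be the space of smooth functions that are bounded together with
all their derivatives. The eigenvalue equation enters only through the identity
\begin{equation}\label{eq:virial}
\av{[T+V,X]}=0,
\end{equation}
where the commutator is understood as a quadratic form. Here $X$ is either a
bounded one-particle operator preserving the Schwartz space, or $X=fc$ with
$f\in C_b^\infty$.

To justify \eqref{eq:virial}, fix $n$. On the full tensor product, $H$ is
self-adjoint on the domain of $\sum T^{(j)}$, and the Schwartz space is a core.
The graph norm controls $\|q_iq_k\phi\|$. By the diamagnetic and Hardy
inequalities it also controls $\|V\phi\|$ and
$\langle\phi,|\nabla V|\phi\rangle^{1/2}$. Consequently the form
$\langle H\phi,X\phi\rangle-\langle X^*\phi,H\phi\rangle$ is continuous in the
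graph norm, as is every term into which we expand it below. It can therefore be
calculated on Schwartz functions, where the terms of $H$ not involving the first
electron cancel. At $\phi=\psi$ the form vanishes, and this is
\eqref{eq:virial}.

The first consequence is gauge invariance. For real $\chi\in C_0^\infty$, the
choice $X=\chi$ gives $\re\av{\nabla\chi\cdot{\bf q}}=0$. This extends to smooth
$\chi$ with bounded gradient: multiply $\chi$ by a cut-off $\theta(x/R)$ and let
$R\to\infty$, noting that the gradients stay bounded and converge pointwise. We
take
\[
\chi(x)=a_1(0)x_1+a_2(0)x_2+\int_0^{x_3}a_3(x_1,x_2,s)\,ds
\]
and replace ${\bf a}$ by ${\bf a}-\nabla\chi$. This changes neither
$\av{{\mathfrak j}({\bf a})}$ nor ${\bf b}$. So we may assume that
\begin{equation}\label{eq:gauge}
{\bf a}=(a_1,a_2,0)\in C_b^\infty,\qquad{\bf a}(0)=0,\qquad
{\bf b}=\curl{\bf a}\in C_0^\infty .
\end{equation}
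The new field ${\bf a}$ need not have compact support, and we never require it
to. This is why no parity assumption on $\psi$ is needed.

\subsection{Splitting the current}~\\
Let $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$.
For $f\in C_b^\infty$ we have $[c,f]=-ih\,\partial f$ and
$[c^*,f]=-ih\,\bar\partial f$. Hence
\begin{equation}\label{eq:Tf}
[T,f]=-ih\big(c^*(\partial f)+(\bar\partial f)c
+q_3(\partial_3f)+(\partial_3f)q_3\big),
\end{equation}
and, by Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:Tfbound}
|\langle\psi,[T,f]\phi\rangle|\le Ch\big(\|\phi\|+\|c\phi\|+\|q_3\phi\|\big).
\end{equation}
The next result is Fournais' identity \cite[Theorem~5.1]{F06}, written with the
operator $c$ and with the negligible terms removed.

\begin{thm}\label{thm:split}~\\
Assume \eqref{eq:gauge}. Let $\alpha=a_1+ia_2$ and ${\bf u}=(-a_2,a_1,0)$, and
define
\begin{align*}
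J_{\rm KIN}&=\re\av{b_3K}
+\im\av{(\bar\partial\alpha)c^2+2(\partial_3\alpha)q_3c},\\
J_{\rm POT}&=\av{{\bf u}\cdot\nabla V}.
\end{align*}
Then $\av{{\mathfrak j}({\bf a})}=J_{\rm KIN}+J_{\rm POT}+O(h)$.
\end{thm}

\begin{proof}
Let $\sigma_-=\frac12(\sigma_1-i\sigma_2)$ and $f=b_1+ib_2$. Since
${\bf a}\cdot{\bf q}+{\bf q}\cdot{\bf a}=\alpha c+c^*\bar\alpha+hb_3$,
\begin{equation}\label{eq:j}
\av{{\mathfrak j}({\bf a})}=\frac{2\omega}h\re\av{\alpha c}
+\omega\av{b_3(1+\sigma_3)}+2\omega\re\av{f\sigma_-}.
\end{equation}
We have $[T,\sigma_-]=-2\omega\sigma_-$. So \eqref{eq:virial} with
$X=f\sigma_-$, followed by \eqref{eq:Tfbound}, gives
$2\omega\av{f\sigma_-}=\av{[T,f]\sigma_-}=O(h)$.

Next, \eqref{eq:virial} with $X=\alpha c$ reads
\[
2\omega\av{\alpha c}=\av{[T,\alpha]c}+ih\av{\alpha\,\partial V}.
\]
Insert \eqref{eq:Tf} and take real parts. As $\im\partial\alpha=b_3$ and
$\re(i\alpha\,\partial V)={\bf u}\cdot\nabla V$, we get
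\[
\frac{2\omega}h\re\av{\alpha c}=\av{c^*b_3c}
+\im\av{(\bar\partial\alpha)c^2+q_3(\partial_3\alpha)c+(\partial_3\alpha)q_3c}
+J_{\rm POT}.
\]
Moving $b_3$ and $\partial_3\alpha$ to the left costs $O(h\|c\psi\|)=O(h)$.
Substitution in \eqref{eq:j} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:pot} and~\ref{thm:kin} below give
\[
J_{\rm POT}=-\int b_3P(v)+o(1),\qquad
J_{\rm KIN}=\int b_3\big(vP'(v)-\tfrac32P(v)\big)+o(1).
\]
By Theorem~\ref{thm:MTF}, $F'(0)$ exists and is the sum of the two main terms.
Theorem~\ref{thm:split} now yields \eqref{eq:goal}.
\end{proof}

\section{Current in MTF-theory}\label{sec:MTF}

\begin{thm}\label{thm:MTF}~\\
The function $F$ is differentiable at $0$, and
\begin{equation}\label{eq:Fprime}
F'(0)=\int b_3\big(vP'(v)-\tfrac52P(v)\big)\,dx .
\end{equation}
Furthermore, with ${\bf u}$ as in Theorem~\ref{thm:split},
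\begin{equation}\label{eq:hydro}
\int\rho\,{\bf u}\cdot\nabla v\,dx=\int b_3P(v)\,dx .
\end{equation}
\end{thm}

\begin{proof}
Let $F_+(t)$ be the functional in \eqref{eq:F} evaluated at $\rho$, and let
\[
F_-(t)=-\int m_t^{5/2}P(v/m_t)-D(\rho,\rho)-\mu\lambda .
\]
Every admissible $\varrho$ satisfies
\[
m_t^{5/2}\tau(m_t^{-3/2}\varrho)\ge\varrho v-m_t^{5/2}P(v/m_t),\qquad
D(\varrho,\varrho)\ge\int\varrho\,(\rho*w)-D(\rho,\rho).
\]
Hence $F_-\le F\le F_+$, with equality at $t=0$ by \eqref{eq:F0}.

Both $F_\pm$ can be differentiated under the integral sign for small $t$.
Indeed, $\tau$ is $C^1$, and $\tau'$ is the inverse of $P'$ on $[0,\infty)$.
Termwise comparison gives $P'(4s)\ge2P'(s)$, so $\tau'(2\rho)\le4w$. Also
$\tau(r)\le r\tau'(r)$ and $P(s)\le sP'(s)$. By Lemma~\ref{lem:P}, the
$t$-derivatives of both integrands are therefore bounded by the integrable
function $C(w^{3/2}+w^{5/2})1_{\supp{\bf b}}$. Since $F_+-F_-$ has a minimum at
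$0$, the two derivatives agree there, and $F'(0)=F_-'(0)$. As
$m_t=1+tb_3+O(t^2)$, this is \eqref{eq:Fprime}.

The density $\rho$ is integrable and satisfies $\rho\le C(1+|x|^{-3/2})$. So $v$
is $C^1$ away from the origin, and
\begin{equation}\label{eq:field}
|\nabla(\rho*w)|\le\rho*w^2\le C(1+|x|^{-1/2}).
\end{equation}
Since $|{\bf u}|\le C\min(1,|x|)$, we get $|{\bf u}\cdot\nabla v|\le C(1+w)$.
Using $\Div{\bf u}=-b_3$, we have on $\R^3\setminus\{0\}$
\[
\Div\big(P(v){\bf u}\big)=\rho\,{\bf u}\cdot\nabla v-b_3P(v),
\]
and the right side is integrable. The field $P(v){\bf u}$ is integrable on
$\R^3$ and is $O(|x|^{-3/2})$ at the origin. Its flux therefore tends to zero
through small spheres, and through a suitable sequence of large spheres. This
proves \eqref{eq:hydro}.
\end{proof}

\section{A lower bound on the energy}\label{sec:energy}

Fix a real, radial function $g_0\in C_0^\infty(\{|x|<1\})$ with $\int g_0^2=1$.
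Let $g(x)=h^{-3/4}g_0(x/\sqrt h)$, and write $g^y=g(\cdot-y)$ for $y\in\R^3$. The
Landau levels of $c^*c$ have density $\omega/(2\pi h^2)$ per unit area and per
spin. Summing over the levels and integrating over the spectrum of $q_3$, we
obtain for all $s\in\R$
\begin{equation}\label{eq:DOS}
\begin{aligned}
Z^{-1}\tr\big(g^y1_{\{T\le s\}}g^y\big)&=P'(s),\\
Z^{-1}\tr\big(g^y[T-s]_-\,g^y\big)&=P(s),\\
Z^{-1}\tr\big(g^yK1_{\{T\le s\}}g^y\big)&=sP'(s)-\tfrac32P(s).
\end{aligned}
\end{equation}

We measure the distance from $\psi$ to the Thomas-Fermi state in two ways.
First, let $\gamma_y=g^y\gamma g^y$, $Q_y=1_{\{T\le v(y)\}}$ and
$Q_y^\perp=1-Q_y$. Since $0\le\gamma_y\le Z^{-1}(g^y)^2$, the trace class
operator
\[
\Gamma_y=Q_y^\perp\gamma_yQ_y^\perp+Q_y\big(Z^{-1}(g^y)^2-\gamma_y\big)Q_y
\]
is non-negative. It describes the particles above and the holes below the local
Fermi level $v(y)$. Secondly, let
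\[
\nu=Z^{-1}\sum_j\delta_{x^{(j)}},\qquad
{\mathcal D}=D(\nu*g^2-\rho,\nu*g^2-\rho)\ge0 .
\]
These depend on the positions of the electrons. We write $\Ex$ for the
expectation with respect to the probability density $|\psi|^2$.

\begin{prop}\label{prop:remainders}~\\
We have $\Ex\,{\mathcal D}\to0$ and $\int\tr(T\Gamma_y)\,dy\to0$.
\end{prop}

\begin{proof}
By Newton's theorem, $0\le w-w*g^2\le W_{\sqrt h}$. In particular, smearing the
electrons with $g^2$ can only lower their repulsion. Their total self-energy is
$NZ^{-2}D(g^2,g^2)=CZ^{-1}h^{-1/2}\le Ch$. So
\begin{align*}
Z^{-2}\sum_{j<k}w(x^{(j)}-x^{(k)})&\ge D(\nu*g^2,\nu*g^2)-Ch\\
&={\mathcal D}+\int\rho*w*g^2\,d\nu-D(\rho,\rho)-Ch .
\end{align*}
By Lemma~\ref{lem:apriori}, $\av w\le\av{w*g^2}+Ch^{1/10}$. The IMS localisation
formula gives
\begin{equation}\label{eq:IMS}
\int\tr(T\gamma_y)\,dy=\av T+\lambda h^2\int|\nabla g|^2=\av T+O(h),
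\end{equation}
and $\int v(y)\tr\gamma_y\,dy=\av{v*g^2}$. Adding up,
\[
Z^{-1}\langle\psi,H\psi\rangle\ge\int\tr\big((T-v(y))\gamma_y\big)dy
-D(\rho,\rho)-\mu\lambda+\Ex\,{\mathcal D}-Ch^{1/10}.
\]
By \eqref{eq:DOS}, the integrand equals $-P(v(y))+\tr(|T-v(y)|\Gamma_y)$.
Comparing with \eqref{eq:energy} and \eqref{eq:F0}, we conclude that
\begin{equation}\label{eq:remainders}
\Ex\,{\mathcal D}+\int\tr\big(|T-v(y)|\Gamma_y\big)\,dy\to0 .
\end{equation}

It remains to replace $|T-v(y)|$ by $T$. For $t\ge0$, $s\in\R$ and
$0<\epsilon\le1$,
\[
t\le2\epsilon^{-1}|t-s|+2[s]_+1_{\{|t-s|<\epsilon s\}}.
\]
Both $\gamma_y$ and $Z^{-1}(g^y)^2-\gamma_y$ are at most $Z^{-1}(g^y)^2$. Hence
$\tr(E\Gamma_y)\le Z^{-1}\tr(g^yEg^y)$ for every spectral projection $E$ of $T$.
Using \eqref{eq:DOS}, \eqref{eq:P} and \eqref{eq:TF}, we find
\[
\tr(T\Gamma_y)\le2\epsilon^{-1}\tr\big(|T-v(y)|\Gamma_y\big)
+C\sqrt\epsilon\,w(y)\rho(y).
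\]
Integrate over $y$ and use \eqref{eq:remainders} and \eqref{eq:rho}. Letting
first $n\to\infty$ and then $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Calculation of $J_{\rm POT}$}\label{sec:pot}

\begin{thm}\label{thm:pot}~\\
We have $J_{\rm POT}=-\int b_3P(v)\,dx+o(1)$.
\end{thm}

\begin{proof}
Consider the symmetric kernel
$G(x,y)=({\bf u}(x)-{\bf u}(y))\cdot\nabla w(x-y)$. Since ${\bf u}(0)=0$,
symmetrisation gives
\begin{align*}
J_{\rm POT}&=\Ex\Big[-\int G(x,0)\,d\nu(x)
+Z^{-2}\sum_{j<k}G(x^{(j)},x^{(k)})\Big],\\
-\int b_3P(v)&=-\int G(x,0)\rho(x)\,dx+\frac12\iint G(x,y)\rho(x)\rho(y)\,dxdy .
\end{align*}
The second line is \eqref{eq:hydro}; Fubini's theorem applies by
\eqref{eq:field}.

Fix a smooth function $\eta$ that vanishes near $0$ and equals $1$ on
$[1,\infty)$. Define $G_\delta$ like $G$, with $w(x)$ replaced by
$\eta(|x|/\delta)w(x)$. Then $G_\delta$ is symmetric and vanishes on the
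diagonal. Since ${\bf u}$ is bounded and Lipschitz,
\begin{equation}\label{eq:G}
|G-G_\delta|\le CW_\delta(x-y),\qquad
|G_\delta|+|\nabla_xG_\delta|\le C_\delta(1+|x-y|)^{-2}.
\end{equation}
By Lemma~\ref{lem:apriori} and \eqref{eq:rho}, replacing $G$ by $G_\delta$ in
the two formulas above costs $O(\delta^{1/5})$. Subtracting them, we obtain
\[
J_{\rm POT}+\int b_3P(v)=\Ex\int\varphi\,d(\nu-\rho)+O(\delta^{1/5}),
\]
where
\[
\varphi(x)=-G_\delta(x,0)+\frac12\int G_\delta(x,y)\,d(\nu+\rho)(y).
\]
By \eqref{eq:G}, $\varphi\in H^1(\R^3)$ and
$\|\nabla\varphi\|_2+\|\nabla\varphi\|_\infty\le C_\delta$, whatever the
positions of the electrons. Write $\nu-\rho=(\nu-\nu*g^2)+(\nu*g^2-\rho)$, and
apply the Cauchy-Schwarz inequality in Fourier space to the second part. This
gives
\[
\Big|\int\varphi\,d(\nu-\rho)\Big|\le\lambda\sqrt h\,\|\nabla\varphi\|_\infty
+C\|\nabla\varphi\|_2\,{\mathcal D}^{1/2}.
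\]
For fixed $\delta$, the expectation of the right side tends to zero by
Proposition~\ref{prop:remainders}. Now let $\delta\to0$.
\end{proof}

\section{Calculation of $J_{\rm KIN}$}\label{sec:kin}

\subsection{The result}

\begin{thm}\label{thm:kin}~\\
We have $J_{\rm KIN}=\int b_3\big(vP'(v)-\frac32P(v)\big)\,dx+o(1)$.
\end{thm}

It suffices to prove this along subsequences for which $\beta$ has a limit
$\beta_\infty\in[0,+\infty]$. If $\beta_\infty<+\infty$ then $\omega$ is
bounded; otherwise $\omega\to\infty$. The following lemma is used in both cases.

\begin{lemma}\label{lem:local}~\\
Let $f\in C_b^\infty$. Then
\[
\av{fK}=\int f\big(vP'(v)-\tfrac32P(v)\big)\,dx+o(1),\qquad\av{fq_3c}=o(1).
\]
If $\omega$ is bounded, then also $\av{fc^2}=o(1)$.
\end{lemma}

\begin{proof}
Let $S$ be $K$, $q_3c$ or, if $\omega$ is bounded, $c^2$. Since
$cc^*\le T+2\omega$, in each case
\begin{equation}\label{eq:S}
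|\langle\phi,S\phi'\rangle|\le C\|(T+1)^{1/2}\phi\|\,\|T^{1/2}\phi'\| .
\end{equation}

\noindent{\bf Localisation.}
The operator $S$ is a sum of at most two products $L^*L'$. Each of $L,L'$ is
$c$, $q_3$, $\sqrt{\omega(1+\sigma_3)}$ or, for bounded $\omega$, $c^*$. Each
such factor satisfies $\|L\psi\|\le C$ and
$\int\|[L,g^y]\psi\|^2dy\le h^2\int|\nabla g|^2\le Ch$. Therefore
\[
\int f(y)\langle Lg^y\psi,L'g^y\psi\rangle\,dy
=\langle L\psi,(f*g^2)L'\psi\rangle+O(\sqrt h).
\]
Since $\|f*g^2-f\|_\infty\le C\sqrt h$ and $\|[L^*,f]\|\le Ch$, it follows that
\begin{equation}\label{eq:loc}
\av{fS}=\int f(y)\tr(S\gamma_y)\,dy+O(\sqrt h).
\end{equation}

\noindent{\bf Comparison with the Fermi sea.}
The operators $K$ and $q_3$ commute with $T$, while $c$ lowers $T$ by $2\omega$.
Thus $SQ_y=Q_ySQ_y$, and
\[
\tr(S\gamma_y)-Z^{-1}\tr(g^ySQ_yg^y)
=\tr(SQ_y^\perp\gamma_y)-\tr(SQ_y\Gamma_yQ_y).
\]
Expand the last two traces in eigenvectors of $\gamma_y$ and of
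$Q_y\Gamma_yQ_y$, respectively, and apply \eqref{eq:S}. By \eqref{eq:DOS},
$\tr((T+1)Q_y\Gamma_yQ_y)\le(w(y)+1)\rho(y)$. So the right side is at most
\[
C\Big(\tr\big((T+1)\gamma_y\big)+(w(y)+1)\rho(y)\Big)^{1/2}
\big(\tr(T\Gamma_y)\big)^{1/2}
\]
in absolute value. The integral of this over $y$ tends to zero, by the
Cauchy-Schwarz inequality, \eqref{eq:IMS}, \eqref{eq:rho} and
Proposition~\ref{prop:remainders}. Hence \eqref{eq:loc} becomes
\[
\av{fS}=\int f(y)\,Z^{-1}\tr(g^ySQ_yg^y)\,dy+o(1).
\]

\noindent{\bf Evaluation.}
For $S=K$ the trace is given by \eqref{eq:DOS}. In the other two cases it
vanishes. Indeed, for fixed $s$, $\tr(g^yS1_{\{T\le s\}}g^y)$ does not depend on
$y$, because magnetic translations commute with ${\bf q}$. Take $y=0$. A rotation
of the space variable about the third axis commutes with $g$, $T$ and $q_3$, and
multiplies $c$ by an arbitrary phase. So the trace is zero for $S=q_3c$ and for
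$S=c^2$.
\end{proof}

\subsection{Case of $\beta_\infty<+\infty$}~\\
Here Lemma~\ref{lem:local} applies to all three terms of $J_{\rm KIN}$, and
Theorem~\ref{thm:kin} follows.

\subsection{Case of $\beta_\infty=+\infty$}\label{sec:strong}~\\
Only the term containing $c^2$ is not covered by Lemma~\ref{lem:local}. For this
term we use \eqref{eq:virial} once more.

\begin{prop}\label{prop:second}~\\
Let $f\in C_b^\infty$ and $\omega\ge1$. Then
\[
|\av{fc^2}|\le C\av K+Ch^{1/11}.
\]
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the kernel of $c$; it acts as the
identity on spin. We split $c^2=(1-\Pi)c^2+\Pi c^2$, and use the identity
$c^2(c^*)^2=cc^*(cc^*+2\omega)$.

Since $1-\Pi=c^*(cc^*)^{-1}c$, we can write $(1-\Pi)c^2=c^*Rc$ with
$R=(cc^*)^{-1}c^2$. Here $RR^*=1+2\omega(cc^*)^{-1}\le2$. Therefore
\begin{equation}\label{eq:high}
|\av{f(1-\Pi)c^2}|\le C\|c\bar f\psi\|\,\|c\psi\|\le C\av K+Ch .
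\end{equation}

For the other part, define
\[
Y=\omega^{-1}\Pi c^2 .
\]
Then $YY^*=8\Pi$, $cY=0$, $[q_3,Y]=0$ and $[T,Y]=-4\omega Y=-4\Pi c^2$. So
\eqref{eq:virial} with $X=fY$ gives
\begin{equation}\label{eq:second}
4\av{f\Pi c^2}=\av{[T,f]Y}+\av{f[V,Y]}.
\end{equation}
The first term on the right is $O(h)$, by \eqref{eq:Tfbound} with $\phi=Y\psi$.

For the second term we need the integral kernel of $Y$ in the variables
$(x_1,x_2)$. Let $\kappa=\omega/h^2$ and $\zeta=x_1+ix_2$. Then
\[
c^*=-ih\big(2\partial_{\bar\zeta}-\tfrac12\kappa\zeta\big),\qquad
\Pi(\zeta,\zeta')=\frac\kappa{2\pi}
e^{\kappa(2\bar\zeta\zeta'-|\zeta|^2-|\zeta'|^2)/4}.
\]
Each application of $c^*$ multiplies this kernel by $ih\kappa(\zeta-\zeta')$.
Hence $Y^*$ has the kernel $-\kappa(\zeta-\zeta')^2\,\Pi(\zeta,\zeta')$, and
\[
|Y(\zeta,\zeta')|=k(\zeta-\zeta'),\qquad
k(z):=\frac{\kappa^2}{2\pi}|z|^2e^{-\kappa|z|^2/4}.
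\]
Identify $z\in\R^2$ with $(z,0)\in\R^3$, and let
$x'=(x^{(2)},\dots,x^{(N)})$. Then
\begin{align*}
|\av{f[V,Y]}|
&\le C\int_{\R^2}k(z)\iint|V(x+z)-V(x)|\,|\psi(x,x')|\,|\psi(x+z,x')|\,dxdx'\,dz\\
&\le C\int_{\R^2}k(z)\,\av{\,|V(\cdot+z)-V|\,}\,dz\\
&\le C\int_{\R^2}k(z)|z|^{1/11}dz=C\kappa^{-1/22}\le Ch^{1/11}.
\end{align*}
In the second line we used $2st\le s^2+t^2$ and that $k$ is even. The third line
is Lemma~\ref{lem:apriori}. Together with \eqref{eq:high} and
\eqref{eq:second}, this proves the proposition.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:kin}]
The function $vP'(v)-\frac32P(v)$ lies between $0$ and $w\rho$, and it vanishes
where $v\le2\omega$. Since $v\le w$, Lemma~\ref{lem:local} with $f=1$ and
\eqref{eq:rho} give
\[
\av K\le\int_{|x|\le1/(2\omega)}w\rho\,dx+o(1)\le C\omega^{-1/2}+o(1)\to0 .
\]
By Proposition~\ref{prop:second}, $\av{(\bar\partial\alpha)c^2}\to0$. The other
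two terms of $J_{\rm KIN}$ are given by Lemma~\ref{lem:local}. This proves
Theorem~\ref{thm:kin}, and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
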